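# Routes to extreme events in a driven excitable system: Onset, rate and timing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interior crisis, Pomeau–Manneville intermittency and the breakdown of quasiperiodicity have been identified numerically as routes to extreme events, with Poisson statistics reported for all three. We realize the three routes in one class of pulse-driven excitable oscillators and determine their statistics rigorously. At a small distance $\varepsilon$ beyond onset, the events coincide, up to a vanishing proportion, with the visits of the drive to an ellipsoid of size $\sqrt\varepsilon$. For a chaotic or quasiperiodic drive of dimension $D$, the event rate is therefore asymptotic to $R_0\varepsilon^{D/2}$. The chaotic drive produces a crisis in which no periodic orbit takes part, and its events are Poissonian. The quasiperiodic drive destroys a torus, and its events are not Poissonian: their intervals concentrate on boundedly many values, three when $D=1$.

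> *Near the onset of extreme events, an attractor comes arbitrarily close to the set that separates small responses from large ones. The outcome of a near miss then depends on a long stretch of the past and the future. We show that, for a strongly relaxing excitable unit, this dependence condenses into one small target in the state space of the drive. The volume of the target fixes how often extreme events occur, and the way the drive visits it fixes when they occur.*

## I. Introduction

A peak of an observable is commonly called extreme if it exceeds the significant height $H_S=\text{mean}+d\times\text{standard deviation}$ of the peaks, with $d$ between 4 and 8. Following a suggestion of Nicolis et al. [1], Mishra et al. [2] exhibited three routes to such events: interior crisis, Pomeau–Manneville (PM) intermittency and quasiperiodic breakdown. Each of their two models showed two of the routes, and all their inter-event intervals were fitted by exponential laws. Their evidence, like most later work on these routes [3], is numerical.

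Analytical results exist for parts of this picture.

- Crisis exponents are usually derived from the multipliers of a mediating periodic orbit [4].
- Homburg and Young proved formulae for the frequency of bursts at crises and saddle-nodes of unimodal maps [5].
- In driven monotone maps the onset is a nonautonomous saddle-node [6]. Ashwin, Newman and Römer expect that, under chaotic driving, it is typically set by a periodic orbit of the drive [7].
- Under strong quasiperiodic driving, a torus can collide with a repeller and become a strange nonchaotic attractor (SNA) [8,9]. These theorems describe the system up to the collision. The intermittency beyond it has been studied numerically and by renormalization [10].

Here we determine what happens beyond the collision, for nonlinear oscillators and drives of any dimension. Our main result, Theorem 1, holds for every initial condition and every sufficiently small $\varepsilon>0$. It assumes no mixing or hyperbolicity of the drive. The resulting classification is as follows.

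| Drive | Instability | Event rate | Inter-event intervals |
|---|---|---|---|
| Anosov | crisis with no mediating periodic orbit | $R_0\varepsilon^{D/2}$ | exponential |
| constant | type-I tangency (classical) | $\propto\varepsilon^{1/2}$ | nearly equal |
| Diophantine rotation | torus becomes an SNA | $R_0\varepsilon^{D/2}$ | concentrated on boundedly many values |

The induction over shrinking critical regions that we use goes back to Benedicks and Carleson and to Young [11]. It was developed for torus collisions by Bjerklöv, Jäger and Fuhrmann [8,9]. The statistics of visits to small sets are also known [12–14]. Our contribution is the reduction of the events to such visits, together with its consequences.

## II. Extreme events: Onset in a driven oscillator

Consider a phase oscillator $\dot x=g(x)$ on $\mathbb R/\mathbb Z$. The smooth function $g$ has exactly two zeros, both simple: a stable rest state $x=0$ and an unstable threshold $x=\rho\in(0,1)$. An example is the theta neuron, $g(x)=\cos\pi\rho-\cos(2\pi x-\pi\rho)$.

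At time $n\tau$ a pulse advances $x$ by $\rho+b_n$, where

$$b_n=a-V(\theta_n-s),\qquad \theta_{n+1}=T\theta_n .$$

The drive $T$ is a $C^3$ diffeomorphism of $\mathbb T^D$. The modulation $V$ is $C^3$, satisfies $0\le V<\rho$, and vanishes only at $0$, where its Hessian $A$ is positive definite. We call $s$ the phase of the modulation and use $a$ as the control parameter.

Lift $x$ to $\mathbb R$. Let $y_n$ be its value just before pulse $n$, and $\rho+z_n$ its value just after. With $\varphi^t$ the flow of $g$,

$$z_n=y_n+b_n,\qquad y_{n+1}=h(z_n),\qquad h(z)=\varphi^\tau(\rho+z).\tag{1}$$

Fix a level $\zeta\in(\rho,1)$. A *spike* occurs at step $n$ if $y_n<\zeta+i\le y_{n+1}$ for an integer $i$. Section VI gives the condition under which the spikes are the extreme events.

We take $\tau$ large but fixed. Appendix A defines two numbers $\delta$ and $\sigma=\delta^{60}$ that are exponentially small in $\tau$, and we let $|a|\le\delta^3$.

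Call $p\in\mathbb T^D$ *$(\Gamma,\beta)$-sparse*, with $\Gamma,\beta>0$, if

$$\#\{j:\ 0<|j|\le n,\ |T^jp-p|\le r\}\le\Gamma n r^\beta\qquad\text{for all }n\ge1,\ r>0.\tag{2}$$

Such a point is not periodic.

**Theorem 1.** *Fix $g,V,T,\zeta,\Gamma,\beta$ and let $\tau$ be large enough. To every $(\Gamma,\beta)$-sparse $p$ there correspond a phase $s_*$, a threshold $a_*$ and a positive definite quadratic form $Q(\xi)=\frac12\xi\cdot A\xi+O(\delta)|\xi|^2$ with the following properties. Put $s=s_*$, $\varepsilon=a-a_*$ and $E(t)=\{\theta:Q(\theta-p)\le t\}$.*

*(i) For $\varepsilon\le0$, every orbit has at most one spike.*

*(ii) Let $0<\lambda<1$. For all small $\varepsilon>0$ there is $\ell=O(\log(1/\varepsilon))$ such that, on every orbit:*

- *each visit of $\theta_n$ to $E((1-\lambda)\varepsilon)$ has its own spike within $\ell$ steps;*
- *the number of spikes in $[m,n]$ is at most one plus the number of visits to $E((1+\lambda)\varepsilon)$ in $[m-\ell,n+\ell]$.*

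*(iii) $|s_*-p|+|a_*|=O(\delta^{10})$, and $p\mapsto s_*-p$ has Lipschitz constant $O(\delta)$.*

The proof is in Appendix B. Since $\tau$ stays fixed as $\varepsilon\to0$, the memory that one pulse leaves to the next is eventually much larger than $\varepsilon$ and cannot be neglected.

**Corollary.** *Suppose also that the orbit of $\theta_0$ is equidistributed. As $\varepsilon\downarrow0$, the upper and lower frequencies of spikes are both asymptotic to*

$$R(\varepsilon)=\operatorname{vol}E(\varepsilon)=R_0\varepsilon^{D/2},\qquad R_0=\frac{2^{D/2}|B^D|}{\sqrt{\det A}}\,(1+O(\delta)),\tag{3}$$

*where $|B^D|$ is the volume of the unit ball. Apart from a proportion $o(1)$, the spikes and the visits to $E(\varepsilon)$ are matched one to one, with time shifts of at most $\ell$.*

*Proof.* Match each visit to $E((1-\lambda)\varepsilon)$ with its spike. By (ii), the remaining spikes have upper frequency at most $R((1+\lambda)\varepsilon)-R((1-\lambda)\varepsilon)=O(\lambda)R(\varepsilon)$. The same bound holds for the remaining visits to $E(\varepsilon)$. Now let $\lambda\to0$. ∎

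For $a\le a_*$ there are two distinguished invariant graphs. The *attractor* $y=Y(\theta)$ is the limit of solutions started near rest in the remote past. The *repeller* $z=Z(\theta)$ is the limit of solutions that end near threshold in the remote future. Their gap is $G=Z-Y-b_0$. Precise definitions are in Appendix B.

## III. Extreme events: Interior crisis route

Let $T$ be a volume-preserving Anosov diffeomorphism, for instance the cat map.

**Theorem 2.** *As $\tau\to\infty$, the phases $s$ to which Theorem 1 applies fill a set whose volume tends to 1. For these phases, $G\ge a_*-a$ when $a\le a_*$. At $a=a_*$ the gap vanishes over the non-periodic orbit of $p$, and it is positive over every periodic orbit of $T$.*

*Proof.* By Lemma B4 there is $\beta>0$ such that the volume of the set of $(\Gamma,\beta)$-sparse points tends to 1 as $\Gamma\to\infty$. By Theorem 1(iii), the map $p\mapsto s_*$ is bi-Lipschitz and reduces volume by at most a factor $1-O(\delta)$. Choose first $\Gamma$ and then $\tau$ large. The statements on the gap are proved in Appendix B.6. ∎

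Thus the chaotic attractor stays below threshold until it touches the chaotic repeller. Immediately afterwards, almost every orbit makes rare excursions around the whole circle, at the rate (3).

The exponent $D/2$ involves no multipliers, in contrast to crises mediated by a periodic orbit [4]. Theorem 2 also shows that, in this family, the expectation in [7] fails for most phases in the sense of volume.

## IV. Extreme events: PM intermittency

We record the classical case for comparison. With constant pulses, $V\equiv0$, system (1) becomes $z\mapsto h(z)+a$. Writing $x=\rho+z$, we have

$$h'=\frac{g(h)}{g(x)},\qquad h''=h'\,\frac{g'(h)-g'(x)}{g(x)} .$$

By Lemma A1, $h'<1$ on $[-\rho,-\sigma]$, whereas $h'(0)>1$. At a point of $(-\sigma,0)$ where $h'=1$, we have $g(h)=g(x)$ with $h<x$. This forces $h$ to be near the rest state, so $h''>0$ there.

Hence there is exactly one such point $z_*$, and a nondegenerate tangency occurs at $a_*=z_*-h(z_*)$. Beyond it, each laminar phase lasts $(1+o(1))\,\pi\,[h''(z_*)\varepsilon/2]^{-1/2}$ steps [15]. There is no chaotic reinjection, and the spikes are almost equally spaced.

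## V. Extreme events: Quasiperiodic route

Let $T\theta=\theta+\omega$, where $1,\omega_1,\dots,\omega_D$ are rationally independent. Assume that $\operatorname{dist}(j\omega,\mathbb Z^D)\ge\gamma|j|^{-\nu}$ for all $j\ne0$, with some $\gamma,\nu>0$. Almost every $\omega$ is of this kind.

**Theorem 3.** *For large $\tau$, Theorem 1 and its corollary apply to every phase $s$ and every initial condition. For $a<a_*$, the graph of $Y$ is an attracting $C^2$ torus. At $a=a_*$ it is an SNA: its Lyapunov exponent is negative, and $Y$ does not agree almost everywhere with any continuous function.*

*Proof.* The integers $j$ with $\operatorname{dist}(j\omega,\mathbb Z^D)\le r$ include $0$ and are at least $(\gamma/2r)^{1/\nu}$ apart. Hence every point satisfies (2), with $\beta=1/\nu$ and a common $\Gamma$. Translations commute with $T$ and shift $p$ and $s$ equally, so every $s$ is covered. All orbits of $T$ are equidistributed. The statements on $Y$ are proved in Appendix B.6. ∎

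The event rate therefore grows like $\varepsilon^{D/2}$ after the torus breaks. For $D\ge2$ this differs from the square-root law of a smooth tangency.

## VI. Probability distribution of events

### Intervals

Let $\theta_0$ have an equidistributed orbit, and let $y_0$ be arbitrary. Proportions are taken over an infinitely long record, as upper or lower limits, and then $\varepsilon\downarrow0$.

**Theorem 4.** *(a) On the crisis route, the proportion of time stretches of length $t/R(\varepsilon)$ that contain exactly $i$ spikes tends to $e^{-t}t^i/i!$. The proportion of inter-spike intervals longer than $t/R(\varepsilon)$ tends to $e^{-t}$.*

*(b) On the quasiperiodic route with $D=1$, all but a proportion $o(1)$ of the intervals lie within $2\ell$ of one of three values. For any $D$ and $0<\chi<1$, a proportion at least $(1-\chi)^D-o(1)$ lies within $2\ell$ of one of at most $(1+4/\chi)^D$ values. In particular, the rescaled intervals do not converge to an exponential law along any sequence $\varepsilon\downarrow0$.*

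*Proof.* Since $\ell R(\varepsilon)\to0$, the corollary lets us replace spikes by visits to $E(\varepsilon)$. By equidistribution, the proportions of visits are volumes of sets with null boundary.

(a) We use two known results. For a volume-preserving Anosov map and Riemannian balls $B$ shrinking to a non-periodic point, the number of visits to $B$ in time $t/\operatorname{vol}B$ converges to a Poisson variable of mean $t$ [12]. For an ergodic map, rescaled return times are asymptotically exponential if and only if rescaled hitting times are [13]. The sets $E(\varepsilon)$ are balls around $p$ in the flat metric defined by $Q$, so (a) follows.

(b) The gaps between visits of an irrational rotation to an interval take at most three values [14]. This settles $D=1$.

For general $D$ we use a packing argument of the kind found in [16]. Measure distances in the norm for which $E(\varepsilon)$ is the unit ball around $p$. Let $m\ge1$ be the least integer with $\|m\omega\|\le\chi$.

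A proportion $(1-\chi)^D$ of the visits falls within distance $1-\chi$ of $p$. Each of these is followed by another visit $m$ steps later. Its next gap $j$ therefore satisfies $1\le j\le m$ and $\|j\omega\|\le2$. By minimality of $m$, the points $j\omega$ for distinct such $j$ are more than $\chi$ apart. Comparing volumes, there are at most $(1+4/\chi)^D$ of them.

For $\chi=1/2$, some value carries a proportion at least $18^{-D}-o(1)$. After rescaling, this mass lies in an interval of length $4\ell R(\varepsilon)\to0$, which rules out an exponential limit. ∎

### Heights

Let $W(x)$ be a continuous observable that increases from $W(0)=0$ to $W(\zeta)=1$ and then decreases to $W(1)=0$. Put $W_0=W(\rho)$. Let $P_n$ be the maximum of $W$ during step $n$, regarding the pulse as a fast sweep.

Let $H_0$ be the mean plus $d$ standard deviations of $W(\rho-V(\theta))$ for uniformly distributed $\theta$. As in [2], a burst counts as one event.

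**Proposition 5.** *In the setting of Theorem 2 or 3, $P_n=1$ at a spike, and $P_n\le W_0$ unless step $n$ is within one step of a spike. Let $H_S$ be computed on the attractor at onset, and let $\tau$ be large.*

- *If $W_0<H_0<1$, the extreme events are exactly the spikes.*
- *If $H_0>1$, there are no extreme events.*

*If instead $H_S$ is recomputed from the record beyond onset, every spike exceeds it for small $\varepsilon$, provided $W_0<2/(d+2)$.*

*Proof.* Suppose there is no spike at steps $n-1$, $n$ or $n+1$. After an integer shift, (A3) gives $-\sigma\le y_n<\zeta$. If $z_n>0$, then $y_{n+1}>\rho$ and so $y_{n+2}\ge1-\sigma$, which would give a spike. Hence the path during step $n$ stays in $[-\sigma,\rho]$, and $P_n\le W_0$.

By Appendix B.6, $|Y|\le\sigma$ outside a set of volume $O(\delta)$. Therefore $H_S\to H_0$ as $\tau\to\infty$, and the two alternatives follow.

Beyond onset, the peaks lie in $[0,W_0]$ apart from a proportion $O(R(\varepsilon))$. Their mean is at most $W_0+o(1)$, and their standard deviation is at most $W_0/2+o(1)$. This gives the last claim. ∎

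For example, take $D=2$, $V=\frac\rho8(2-\cos2\pi\theta_1-\cos2\pi\theta_2)$, and $W$ linear on $[0,\rho]$ with $W_0<1/5$. Then $H_0=(6+d)W_0/8$. Both conditions for extreme events hold for every $d\in[4,8]$.

## VII. Conclusion

One class of excitable oscillators displays all three routes, depending on its drive. For chaotic and quasiperiodic drives we have obtained the onset, the asymptotic rate and the timing of the events.

The Poisson law reported in [2] is proved here for the crisis, but it is not a consequence of the routes in general. On our quasiperiodic route, all but a vanishing proportion of the events can be forecast arbitrarily far ahead from the state of the drive, with a timing error $O(\log(1/\varepsilon))$.

The results require strong relaxation between pulses, and in the chaotic case they exclude a small set of phases. They do not concern the particular Liénard and Hindmarsh–Rose simulations of [2]. In the latter the torus breaks into chaos rather than into an SNA, and the dragon-king height distribution seen there is not addressed by our theorems.

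## Appendix A: Model description

Constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $g,V,T$. How large $\tau$ must be may also depend on $\zeta,\Gamma,\beta$.

**Lemma A1.** *There are $c_0,q>0$ such that, for large $\tau$ and $\sigma=e^{-c_0\tau}$,*

$$\|h\|_{C^3[-1+\sigma,-\sigma]}\le\sigma,\qquad \|h^{-1}\|_{C^3[\sigma,1-\sigma]}\le\sigma.\tag{A1}$$

*The derivatives of $h^{\pm1}$ of orders 1 to 3 are everywhere bounded by $\sigma^{-q}$.*

*Proof.* The variational equations bound the first three derivatives of $\varphi^t$ by $Ce^{C|t|}$. This gives the last claim.

Choose an interval $J$ around $0$ on which $g'\le-c$. The same equations give $\|\varphi^t\|_{C^3(J)}\le Ce^{-ct}$ for $t\ge0$. Points of $[\rho-1+\sigma,\rho-\sigma]$ enter $J$ within time $C\log(1/\sigma)=Cc_0\tau$. By the chain rule, the first norm in (A1) is at most $Ce^{-c\tau+C'c_0\tau}$. This is at most $\sigma$ if $c_0$ is small and $\tau$ is large. Reversing time gives the second bound. ∎

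Put $\delta=\sigma^{1/60}$. For $|a|\le2\delta^3$ we have $-\rho+2\sigma<b_n\le2\delta^3$. The map $h$ is increasing and $h(z+1)=h(z)+1$, so solutions are ordered and may be shifted by integers. By (A1),

$$z_n\le-\sigma\ \Rightarrow\ y_{n+1}\le\sigma,\tag{A2}$$

$$y_n\ge\rho-1\ \Rightarrow\ z_n>-1+\sigma,\qquad z_n\ge-1+\sigma\ \Rightarrow\ y_{n+1}\ge-\sigma.\tag{A3}$$

In particular, the condition $y\ge-\sigma$ is forward invariant.

The counter $I_n=\lfloor y_n+1-\zeta\rfloor$ satisfies $I_n-\sigma\le y_{n+1}\le I_n+1+\sigma$. It therefore increases by one at each spike and is otherwise constant.

The *reversal* $(y_n,z_n,b_n)\mapsto(-z_{-n},-y_{-n},b_{-n})$ preserves the form of (1). It replaces $h$ by $-h^{-1}(-\,\cdot\,)$, which also satisfies the bounds of Lemma A1. In particular, the condition $z\le\sigma$ is backward invariant.

## Appendix B: Analytical methods

Fix a sparse point $p$. Write $v=(s,a)$ and $v_0=(p,0)$, and assume throughout that $|v-v_0|\le2\delta^3$.

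### B.1. Windows

The *depth* of $\theta$ is $0$ if $|\theta-p|>\delta$. Otherwise it is the largest $k$ with $|\theta-p|\le\delta^k$. The depth of a time $n$ is that of $\theta_n$. At depth $0$ we have $b_n\le-c\delta^2<-3\sigma$.

A block of times $[m,n]$ is *closed* if the solution with $y_m=\sigma$ has $z_n<-\sigma$. Equivalently, the solution with $z_n=-\sigma$ has $y_m>\sigma$. Closedness is thus invariant under reversal, and it persists when $a$ decreases. A single time of depth $0$ is closed. By (A2), a union of adjacent closed blocks is closed.

For $j\ne0$, let $l_j$ be the largest $l\ge1$ with $|T^jp-p|\le2\delta^l$, or $0$ if there is none. Define the set of integers

$$S=\bigcup_{l_j\ge1}[j-2l_j,\,j+2l_j],$$

and put $\eta=20\Gamma\sum_{l\ge1}(2\delta^l)^\beta$. Take $\tau$ so large that $12(q+1)\eta\le1$.

**Lemma B1.** *(a) $|S\cap[-n,n]|\le\eta n$ for all $n\ge0$. Hence $0,\pm1\notin S$, and for each $k\ge1$ we can choose $M_k\in[k,2k]$ with $\pm M_k\notin S$.*

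*(b) If $|\theta_0-p|\le\delta^k$ and $0<|j|\le5k$, then time $j$ has depth at most $l_j$, and $l_j\le k/10$.*

*Proof.* By (2), $\sum_{0<|j|\le n}l_j\le\eta n/20$. In particular, $l_j\le\eta|j|/20$. An interval in the definition of $S$ can therefore meet $[-n,n]$ only if $|j|\le2n$, and it has at most $5l_j$ elements. This proves (a).

Let $L$ be a Lipschitz constant for $T^{\pm1}$ and put $r=(L^5\delta)^k$. Then $|T^j\theta_0-T^jp|\le r$. For small $\delta$ we have $5k\Gamma(2r)^\beta<1$ for all $k\geq1$, so (2) gives $|T^jp-p|>2r$. Thus $|T^jp-p|\le2|T^j\theta_0-p|$, which proves (b). ∎

The *window* of a time $n$ of finite depth $k$ is $[n-M_k,n+M_k]$, with $M_0=0$.

Suppose the windows of distinct times $n$ and $n+j$, of depths $k\ge l\ge1$, meet. Then $|j|\le4k$. By (b), the second window lies in $n+S$, so it avoids $n$ and $n\pm M_k$. Consequently, **any two windows are nested or disjoint**. The same holds if depths are *capped* at $K$, meaning that $k$ is replaced by $\min(k,K)$.

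### B.2. The gap function

Regard solutions as functions of $(\theta,v)$, with $\theta=\theta_0$. Let $Y_M$ be the value $y_0$ of the solution with $y_{-M}=-\sigma$. Let $Z_M$ be the value $z_0$ of the solution with $z_M=\sigma$. Put

$$G_M=Z_M-Y_M-b_0 .$$

By the invariances in Appendix A, $Y_M$ increases with $M$, while $Z_M$ and $G_M$ decrease. Moreover, $G_M\le0$ exactly when the solution with $y_{-M}=-\sigma$ has $z_M\ge\sigma$.

Write $F_k=G_{M_k}$ for $k\geq1$, and $F_0=V(\theta-s)-a$. Call $(\theta,v)$ *$k$-regular* if $|\theta-p|\le\delta^k$ and the windows of all times $0<|j|\le2k$ are closed.

**Lemma B2.** *At a $k$-regular point:*

*(a) $F_k-F_0$ and its derivatives up to order three are $O(\sigma)$.*

*(b) $[-M_k,-1]$ and $[1,M_k]$ are closed. If $F_k>\delta^{30(k+1)}$, then $[-M_k,M_k]$ is closed.*

*(c) If $k\ge2$, then $|F_k-F_{k-1}|\le\delta^{30k}$.*

*Proof.* Take $1\le M\le2k$ with $\pm M\notin S$, and take $j\in[-M,-1]\setminus S$. Windows of positive depth centred in $[-M,j-1]$ lie in $S$, so they avoid $-M$ and $j$. Hence $[-M,j-1]$ is empty or is a union of adjacent closed blocks. Time $j$ has depth $0$. Every solution with $|y_{-M}|\le\sigma$ therefore satisfies

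$$|y_j|\le\sigma,\qquad -1+\sigma<z_j<-2\sigma\qquad(j\in[-M,-1]\setminus S).\tag{B1}$$

Taking $j=-1$ and using reversal gives the first part of (b).

Put $w_j=\sigma^{-q-1}$ for $j\in S$ and $w_j=1$ otherwise. The first three derivatives of $h$ at $z_j$ are bounded by $\sigma w_j$, and Lemma B1(a) gives

$$\frac{\partial y_0}{\partial y_{-M}}\le\sigma^{M-(q+1)\eta M}\le\sigma^{M/2}.$$

So $y_0$ varies by at most $2\sigma^{1+M/2}$ as $y_{-M}$ ranges over $[-\sigma,\sigma]$. By reversal, the same holds for $z_0$ as $z_M$ ranges over $[-\sigma,\sigma]$.

Since $4\sigma^{1+k/2}\le\delta^{30(k+1)}$, the second part of (b) follows. For (c), let $M$ be the smaller of $M_{k-1}$ and $M_k$. By (B1), the solution started at the larger horizon has $|y_{-M}|\le\sigma$, and likewise in reverse. The same variation bound applies, with $M\ge k-1$.

For (a), take $M=M_k$ and the solution with $y_{-M}=-\sigma$. Put $N_j=\max_{1\le i\le3}\|D^iz_j\|^{1/i}$, with derivatives taken in $(\theta,v)$. After enlarging $L$, we have $\|D^ib_j\|^{1/i}\le CL^{|j|}$. The chain rule gives $\|D^iy_{j+1}\|\le5\sigma w_jN_j^i$. Hence

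$$N_{j+1}\le(5\sigma)^{1/3}w_jN_j+CL^{|j+1|},\qquad N_{-M}\le CL^M.\tag{B2}$$

For $m\ge2$ we have $\prod_{j=-m}^{-2}w_j\le\sigma^{-(q+1)\eta m}\le\sigma^{-(m-1)/6}$. Iterating (B2),

$$N_{-1}\le CL\sum_{m\ge1}\big(5^{1/3}L\sigma^{1/6}\big)^{m-1}\le2CL .$$

Since $w_{-1}=1$, the function $Y_M=h(z_{-1})$ and its first three derivatives are $O(\sigma)$. Reversal gives the same for $Z_M$. ∎

### B.3. Locating the onset

**Lemma B3.** *There are points $v_1,v_2,\dots$ such that, for every $k\ge1$:*

*(a) every point of $U_k=\{|\theta-p|\le\delta^k,\ |v-v_{k-1}|\le\delta^{k+2}\}$ is $k$-regular;*

*(b) $|v_k-v_{k-1}|\le C\delta^{10k}$, and $F_k$ and $\nabla_\theta F_k$ vanish at $(p,v_k)$;*

*(c) if $|v-v_k|\le\delta^{2k+3}$, every window of depth $k$ is closed.*

*Proof.* We use induction on $k$.

(a) By Lemma B1, the relevant times have depth $l\le k/10$. Depth $0$ is always closed. For $l\ge1$,

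$$|v-v_l|\le\delta^{k+2}+2C\delta^{10(l+1)}\le\delta^{2l+3},$$

so (c) at level $l$ applies.

(b) If a function is bounded by $t^3$ on a ball of radius $t\le1$ and has bounded third derivatives, then its first two derivatives at the centre are $O(t)$. Apply this with $t=\delta^{10k}$ and Lemma B2(a),(c). For $|v-v_{k-1}|\le\frac12\delta^{k+2}$ we obtain

$$|D^i(F_k-F_{k-1})(p,v)|\le C\delta^{10k},\qquad i=0,1,2.\tag{B3}$$

For $k=1$ this follows directly from Lemma B2(a).

Let $\Psi_k=(\nabla_\theta F_k,F_k)$. By Lemma B2(a), throughout $U_k$,

$$D\Psi_k(\Delta\theta,\Delta s,\Delta a)=\big(A(\Delta\theta-\Delta s),\,-\Delta a\big)+O(\delta)\,|(\Delta\theta,\Delta s,\Delta a)|.\tag{B4}$$

By (B3), $\Psi_k(p,v_{k-1})=O(\delta^{10k})$. The map $v\mapsto v+\operatorname{diag}(A^{-1},1)\Psi_k(p,v)$ is thus a contraction of the ball $|v-v_{k-1}|\le\delta^{k+2}$ into itself. Its fixed point is $v_k$.

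(c) If $\theta$ has depth $k$, then (b) and (B4) give $F_k(\theta,v_k)\ge c|\theta-p|^2\ge c\delta^{2k+2}$. Therefore

$$F_k(\theta,v)\ge c\delta^{2k+2}-C\delta^{2k+3}>\delta^{30(k+1)},$$

and Lemma B2(b) applies. ∎

Define $v_*=(s_*,a_*)=\lim v_k$. Then

$$|v_*-v_k|+|\Psi_k(p,v_*)|\le C\delta^{10(k+1)}.\tag{B5}$$

By (B3), the following limits exist:

$$A_*=\lim_k D^2_\theta F_k(p,v_*)=A+O(\delta),\qquad \kappa=-\lim_k\partial_aF_k(p,v_*)=1+O(\delta).$$

Set $Q(\xi)=\xi\cdot A_*\xi/(2\kappa)$.

### B.4. Proof of Theorem 1(i) and (ii)

**Part (i).** At $v_*$, every window of finite depth is closed. If the drive orbit misses $p$, any finite stretch of time lies in a closed block, namely the union of the windows of its times.

A solution with $y_m=-\sigma$ can then never reach $z_n\ge\sigma$. Otherwise (A3) would keep $z\ge\sigma$ forever, whereas comparison gives $z<-\sigma$ at the end of a closed block containing $[m,n]$. By continuity, $z_n\le\sigma$ also holds on the remaining drive orbits. In particular,

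$$G_M(\theta,v_*)\ge0\qquad\text{for all }\theta\text{ and }M.\tag{B6}$$

The bound $z_n\le\sigma$ persists for $a<a_*$, and it implies $y_n<\rho$. A solution with $I_m=i$ lies below the one with $y_m=i+1-\sigma$. Hence $I_n\le i+1$ for all $n\ge m$, which proves (i).

**Part (ii).** For small $\varepsilon\ne0$, put $v=(s_*,a_*+\varepsilon)$ and choose $K$ with $\delta^{K+1}<|\varepsilon|^{1/3}\le\delta^K$. Cap the depths at $K$. The maximal windows then partition $\mathbb Z$. By Lemma B3(c), all windows of depth less than $K$ are closed.

For $|\theta-p|\le\delta^K$, the point $(\theta,v)$ lies in $U_K$. Taylor's formula, Lemma B2(a) and (B5) give, uniformly as $\varepsilon\to0$,

$$F_K(\theta,v)=\kappa\,[Q(\theta-p)-\varepsilon]+o\big(|\theta-p|^2+|\varepsilon|\big).\tag{B7}$$

Also $\delta^{30(K+1)}\le|\varepsilon|^{10}$.

Now let $\varepsilon>0$ be small, so that $E(2\varepsilon)$ lies within distance $\delta^K$ of $p$. By (B7), $F_K<0$ on $E((1-\lambda)\varepsilon)$. By (B7) and Lemma B2(b), a window of depth $K$ is closed unless its centre is a visit to $E((1+\lambda)\varepsilon)$. Put $M=M_K$ and $\ell=2K+1$.

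*Lower bound.* Suppose $\theta_n\in E((1-\lambda)\varepsilon)$, and let $i=I_{n-M-1}$. Then $y_{n-M}\ge i-\sigma$. Since $F_K<0$, we get $z_{n+M}\ge i+\sigma$, and so $I_{n+M+1}\ge i+1$. A spike therefore occurs in $[n-M-1,n+M]$. These ranges are disjoint for different visits, because visits are more than $5K$ steps apart by Lemma B1(b).

*Upper bound.* A solution that enters a closed window with $y\le i+\sigma$ leaves it with $y\le i+\sigma$. Now consider a window that is not closed, centred at $n'$. Its left half is closed, so $y_{n'}\le i+\sigma$. Then $z_{n'}\le i+1-\sigma$ and $y_{n'+1}\le i+1+\sigma$. Its right half is closed, so the solution leaves with $y\le i+1+\sigma$.

Given a solution with $I_m=i$, start a comparison solution at $i+1+\sigma$ at the beginning of the maximal window containing $m$. It stays above $i+1-\sigma$, so it dominates the given solution. If $N$ non-closed maximal windows meet $[m,n]$, it follows that $I_{n+1}\le i+1+N$. This proves (ii).

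### B.5. Proof of Theorem 1(iii)

The first estimate follows from Lemma B3(b). Let $p'$ be another $(\Gamma,\beta)$-sparse point, with onset parameter $v_*'$. Put $r=\max(|p-p'|,|v_*-v_*'|)$. We claim that

$$|(s_*-p)-(s_*'-p')|+|a_*-a_*'|\le C\delta r.\tag{B8}$$

If $r>\delta^5$, this follows from the first estimate. Otherwise choose $k\ge2$ with $\delta^{k+4}<r\le\delta^{k+3}$. Both $(p,v_*)$ and $(p',v_*')$ lie in the convex set $U_k$ constructed for $p$.

The functions $G_M$ do not depend on $p$, so $f=F_k(\cdot,v_*')$ is nonnegative by (B6) applied to $p'$. The horizon $M'$ chosen for $p'$ at level $\lfloor k/2\rfloor$ satisfies $M'\le k\le M_k$. Monotonicity in $M$ and (B5) for $p'$ give

$$f(p')\le G_{M'}(p',v_*')\le C\delta^{5(k+1)} .$$

The second derivatives of $f$ are bounded on the ball of radius $\delta^k/2$ around $p'$. Since $f\ge0$, this implies $|\nabla f(p')|\le C\delta^{5(k+1)/2}\le C\delta r$.

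Thus $\Psi_k=O(\delta r)$ at both points. Integrating (B4) along the segment between them proves (B8). Finally, (B8) implies $r\le2|p-p'|$, which gives the Lipschitz bound. ∎

### B.6. The attractor at and below onset

For $a\le a_*$, define $Y$, $Z$ and $G$ as the monotone limits of $Y_M$, $Z_M$ and $G_M$. They are finite by (B6), and the graphs of $Y$ and $Z$ are invariant. Since $\partial_aG_M\le-1$, (B6) gives $G\ge a_*-a$. At $a_*$, (B5) gives $G(p)=0$.

**Periodic drive orbits.** Such an orbit has bounded depth, so at $a_*$ time is partitioned into closed blocks. At the beginning of each block, the attractor has $y\le\sigma$. At its end, the repeller has $z\ge-\sigma$, so at the beginning it has $y>\sigma$. Hence $G>0$ along the orbit. This completes Theorem 2.

**Typical drive orbits.** Suppose $T$ preserves volume. Time $0$ lies in a window of positive depth only for a set of $\theta$ of volume at most $\sum_{k\ge1}(4k+1)C\delta^{kD}=O(\delta)$. For almost every other $\theta$, each $[-M,-1]$ lies in a closed block ending at $-1$. There $|Y|\le\sigma$ and $h'(Y+b_0)\le\sigma$. Elsewhere $h'\le\sigma^{-q}$. Therefore the Lyapunov exponent $\int\log h'(Y+b_0)\,d\theta$ is negative.

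**The torus.** Let $T$ be the rotation and $a<a_*$. By (B7) with a small $\varepsilon<0$, all capped windows are closed at $a_*+\varepsilon$, and hence at $a$. By unique ergodicity, windows of positive depth cover a proportion $O(\delta)$ of every sufficiently long stretch of time, uniformly in $\theta$.

At every uncovered time, the solution defining $Y_M$ has $z_j\in[-1+\sigma,-\sigma]$. Recursion (B2) thus holds with $L=1$ and with $w_j=1$ at these times. It bounds the $C^3$ norms of $Y_M$ uniformly in $M$, so $Y$ is $C^2$. The same count shows that products of $h'$ along the graph decay uniformly and exponentially. The graph is therefore attracting.

**The SNA.** At $a_*$, suppose $Y=\psi$ almost everywhere, with $\psi$ continuous. The continuous functions $Y_M\le Y$ then satisfy $Y_M\le\psi$ everywhere, so $Y\le\psi$ everywhere.

Over the orbit of $p$, the attractor coincides with the repeller. The reversed form of (B1) gives $Y(T^jp)\ge2\sigma$ for all positive $j\notin S$. By equidistribution, $\operatorname{vol}\{\psi\ge2\sigma\}\ge1-\eta$. This contradicts $|Y|\le\sigma$ on a set of volume $1-O(\delta)$, and completes Theorem 3.

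### B.7. Sparse points of a chaotic drive

**Lemma B4.** *For a volume-preserving Anosov map $T$, there is $\beta>0$ such that almost every $p$ is $(\Gamma,\beta)$-sparse for some $\Gamma$.*

*Proof.* We first show, by a standard short-return argument [17], that for some $\alpha>0$,

$$\operatorname{vol}\{p:|T^jp-p|\le r\}\le Cr^\alpha\qquad(j\ge1,\ r>0).\tag{B9}$$

Correlations of Lipschitz functions at lag $j$ are bounded by $Ce^{-cj}$ times the product of their Lipschitz norms [18]. Cover the torus by $O(t^{-D})$ balls of radius $t$, and apply this bound to bump functions equal to 1 on the doubled balls. This gives

$$\operatorname{vol}\{p:|T^jp-p|\le t\}\le C\big(t^D+t^{-D-2}e^{-cj}\big).$$

Let $J=\lceil c'\log(1/r)\rceil$, with $c'$ so small that $2JL^{2J}r\le\sqrt r$ for small $r$. If $|T^jp-p|\le r$, then some multiple $j'\ge J$ of $j$, determined by $j$ and $J$, satisfies $|T^{j'}p-p|\le\sqrt r$. Indeed, take $j'=j$ if $j\geq J$, and $j'\in[J,2J)$ otherwise. The choice $t=\max(\sqrt r,e^{-cJ/(2D+2)})$ now proves (B9).

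Next partition the torus into cubes of side $r=2^{-m}$, and enlarge each concentrically by a factor of three. Call a point of an enlarged cube *fast* if it returns to that cube within time $r^{-\alpha/2}$. By (B9), the volumes of the fast sets sum to at most $Cr^{\alpha/2}$.

Apply the maximal ergodic theorem to the first-return map of each enlarged cube. Outside a set of total volume $Cr^{\alpha/2}$, at most half of the first $i$ points of the induced orbit are fast, for every $i$. The $i$-th return then takes time at least $ir^{-\alpha/2}/2$. So there are at most $2nr^{\alpha/2}$ returns by time $n$.

The same holds for $T^{-1}$. The exceptional volumes are summable in $m$, so the Borel–Cantelli lemma gives (2) with $\beta=\alpha/2$. ∎
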